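\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\overline{v}}

\begin{document}

\title{Sparse control of alignment models from projections of logarithmic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bongini, Fornasier, Junge and Scharf showed that a high-dimensional Cucker--Smale system of $N$ agents can be steered to consensus by acting on one agent at a time, selected from a random $k$-dimensional projection of the initial datum. Their dimension $k$ is exponential in $N$. We prove that $k=O(\log N)$ suffices for a control time of the same order in $N$, and that $k$ need not depend on any other parameter of the system. We also determine, up to absolute constants, the best worst-case control time for every $k$. In particular, the order $\log N$ is optimal. The main tool is a bound on the velocity that a single agent can gain from the others, which is uniform in time, in the dimension and in the number of agents.
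\end{abstract}

\maketitle

\section*{Introduction}

When the agents of an interacting system have very many coordinates, one would like to plan a control from a compressed description of their state. Bongini, Fornasier, Junge and Scharf \cite{BFJS} proposed the general principle that random low-dimensional representations are enough for this purpose whenever the interaction depends on mutual distances. They tested it on the controlled alignment model of Cucker and Smale \cite{CS},
\[
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N a(\|x_i-x_j\|)(v_j-v_i)+u_i,\qquad x_i,v_i\in\R^d,\quad \sum_{i=1}^N\|u_i\|\le\theta .
\]
Write $\vb$ for the mean velocity, $v_i^\perp=v_i-\vb$, and $X$, $V$ for the variances of the positions and of the velocities. The goal is to reach the \emph{consensus region} of \cite{HHK}, from which the velocities align without further help. Caponigro, Fornasier, Piccoli and Tr\'elat \cite{CFPT} showed that this can be done by always pushing the agent with the largest $\|v_i^\perp\|$ towards the mean.

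Building on the dimension reduction of \cite{FHV}, the main result of \cite[Theorem 4.5]{BFJS} dispenses with the search for that agent in $\R^d$. A random matrix $M\in\R^{k\times d}$ is drawn independently of the datum. The whole sequence of agents to be controlled is computed from $(Mx(0),Mv(0))$, and in high dimension only the velocity of the currently controlled agent is observed. The consensus region is then reached within time $4N\sqrt{V(0)}/\theta+\tau$, where $\tau$ is the sampling time. However, the dimension $k$ obtained in \cite[Section 5]{BFJS} is at least exponential in $N$, and it also depends on $a$, $\theta$, $\tau$ and the size of the datum. The exponential comes from a Gronwall estimate over a time interval of length proportional to $N$. The numerical experiments of \cite{BFJS} suggest that far smaller dimensions work, but we know of no later result which lowers the bound. (An isometry on the span of the $2N$ initial vectors reproduces the dynamics exactly, but it depends on the datum.)

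We keep this pattern of information and change the way in which the agents are selected. Let $V(0)\le\sigma^2$ and $\int_0^\infty a\le A$, and put
\[
\kappa:=\min\big\{(A\sigma^2)^{1/3},\ \sqrt N\,\sigma\big\}.
\]
The finiteness of $A$ is no restriction, since for non-integrable $a$ every state belongs to the consensus region. Our main result is as follows; see Theorem \ref{th:main} and Corollary \ref{co:log} for the precise form.

\begin{MainTheorem}\label{th:A}
Let $0<\eps\le1/2$, $0<\delta<1$, and let $M$ be a Gaussian matrix with
\[
k\ge 2\eps^{-2}\log(2N/\delta)
\]
rows. If $\tau$ is below an explicit threshold, then with probability at least $1-\delta$ a sequence of agents computed from $Mv(0)$, each pushed in turn towards $\vb(0)$, brings the system into the consensus region at a time
\[
T_0\le \frac{1+\eps}{(1-\eps)^2\,\theta}\sum_{i=1}^N\|v_i^\perp(0)\|+\frac{14N\kappa}{(1-\eps)\theta}.
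\]
With the feedback law of \cite{BFJS}, which pushes towards the current mean, the same bound holds up to an absolute factor.
\end{MainTheorem}

The sum is at most $N\sqrt{V(0)}$. Hence, for fixed $a$, $\theta$ and $\sigma$, the time is $O(N)$ as in \cite{BFJS}, while the dimension drops from exponential to logarithmic. For $A\le\sigma/200$ and small $\eps$ the displayed bound is below $4N\sigma/\theta$.

One would next like to lower $k$ further, and to remove the term $\kappa$, which dominates when $A\gg\sigma$. Neither is possible. The following statement summarizes Corollary \ref{co:allk} and Theorem \ref{th:lower}.

\begin{MainTheorem}\label{th:B}
Let $N\ge1000$, $k\ge1$ and $d\ge2k+2$. Consider all ways of selecting the agents from a $k$-dimensional linear projection of the initial datum, drawn independently of that datum. For small sampling times, the best control time which can be guaranteed with probability $3/4$, for all kernels with $\int_0^\infty a\le A$ and all data with $V(0)\le\sigma^2$, is, up to absolute constants,
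\[
T^*:=\frac N\theta\Big(N^{\frac1{k+2}}\,\sigma+\kappa\Big).
\]
\end{MainTheorem}

We avoid Gronwall's estimate by not predicting the trajectories at all. It is enough to know that an agent which is slow at time $0$ never becomes fast. In the absence of control, our estimate reads
\[
\|v_i(t)-v_i(0)\|\le 330\,A\qquad\text{for all } t,\ i,\ N,\ d .
\]
For $d=1$ such a bound follows from the conservation of $v_i+\frac1N\sum_j\int_0^{x_i-x_j}a(|r|)\,dr$, which underlies the analysis in \cite{HKPZ}. In higher dimension this law is not available, and we have not found the bound in the literature. We prove it with a barrier which contains the same kind of potential. Related potentials appear in the correctors of Dietert and Shvydkoy \cite{DS} and, for conservation laws, in Glimm's interaction functional \cite{Gl}. Our rule for updating the barrier is in the spirit of the rising sun lemma. Reaching consensus by shrinking the set of velocities from the outside is also the approach of \cite{PRT}.

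Two limitations should be kept in mind. First, \cite{BFJS} also shows that the projected trajectory stays close to a low-dimensional Cucker--Smale trajectory. We replace this by a one-sided comparison with a system of $N$ scalars. Second, Theorem \ref{th:B} concerns the worst case, and its lower bounds use widely spread positions. We do not claim optimality if $X(0)$ stays bounded as $N\to\infty$.

Section \ref{sec:model} fixes the model and the admissible strategies. Section \ref{sec:barrier} proves the barrier lemma. Section \ref{sec:control} introduces the low-dimensional system and proves the control theorem in a deterministic form. Section \ref{sec:matrix} chooses the matrix, and Section \ref{sec:lower} contains the lower bounds. Two technical lemmas are proved in the Appendix.

\section{The Cucker--Smale model and its sparse control}\label{sec:model}

A \emph{kernel} is a positive, non-increasing Lipschitz function $a$ on $[0,\infty)$. Throughout, $N\ge2$, $\int_0^\infty a\le A<\infty$, and
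\begin{equation}\label{eq:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N a_{ij}(v_j-v_i)+u_i,\qquad a_{ij}:=a(\|x_i-x_j\|).
\end{equation}
We set
\[
X=\frac1{2N^2}\sum_{i,j}\|x_i-x_j\|^2,\qquad V=\frac1N\sum_i\|v_i^\perp\|^2,\qquad \gamma(X)=\int_{\sqrt X}^\infty a(\sqrt{2N}\,r)\,dr,
\]
and we fix $\sigma>0$ with $V(0)\le\sigma^2$.

\begin{Definition}
A state is in the \emph{consensus region} if $\sqrt V\le\gamma(X)$.
\end{Definition}

By \cite[Corollary 3.1]{HHK}, an uncontrolled solution starting in this region satisfies $V(t)\to0$. Let $D_x$ and $D_v$ be the diameters of the sets of positions and of velocities. Since $D_x\le\sqrt{2NX}$ and $D_v\le\sqrt{2NV}$,
\begin{equation}\label{eq:outside}
D_v>\int_{D_x}^\infty a(r)\,dr\quad\Longrightarrow\quad\text{the state is outside the consensus region.}
\end{equation}
Minkowski's inequality gives
\begin{equation}\label{eq:X}
\sqrt{X(t)}\le\sqrt{X(0)}+\int_0^t\sqrt{V(s)}\,ds .
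\end{equation}

As in \cite{BFJS,CFPT}, we work with sampling solutions in the sense of \cite{CLSS}.

\begin{Definition}\label{def:control}
Fix $\theta,\tau>0$. A \emph{schedule} is a sequence of indices $\iota_0,\dots,\iota_{n^*-1}$, and $T_0=n^*\tau$ is its \emph{switch-off time}. During the \emph{slot} $[n\tau,(n+1)\tau)$ the agent $\iota_n$ is \emph{served}, that is,
\[
u_{\iota_n}=-\theta\,\frac{v_{\iota_n}(n\tau)-c_n}{\|v_{\iota_n}(n\tau)-c_n\|},\qquad u_i=0\quad\text{for } i\ne\iota_n ,
\]
with $0/0=0$. After $T_0$ the control vanishes. We consider two feedback laws: the \emph{running mean} $c_n=\vb(n\tau)$, which is the law of \cite{BFJS}, and the \emph{frozen mean} $c_n=\vb(0)$.
\end{Definition}

Since $\dot{\vb}=\frac1N\sum_iu_i$, both laws require only $\vb(0)$ and the velocity of the served agent. Moreover,
\begin{equation}\label{eq:mean}
\|\vb(t)-\vb(s)\|\le\theta|t-s|/N .
\end{equation}

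\begin{Definition}\label{def:strategy}
A \emph{$k$-dimensional strategy} consists of a random matrix $M\in\R^{k\times d}$ and a measurable rule which assigns a schedule to $(M,Mx(0),Mv(0))$. The law of $M$ and the rule may depend on $N,d,a,\theta,\tau,\sigma$ and on an upper bound for $X(0)$, but not otherwise on the datum.
\end{Definition}

The procedure of \cite{BFJS} is of this type once its stopping threshold is computed from the bounds on $X(0)$ and $V(0)$.

For a unit vector $e$ we always write $\xi_i=\langle x_i,e\rangle$, $p_i=\langle v_i,e\rangle$ and $f_i=\langle u_i,e\rangle$. As $a$ is non-increasing,
\begin{equation}\label{eq:scalar}
\dot\xi_i=p_i,\qquad \dot p_i=\frac1N\sum_j a_{ij}(p_j-p_i)+f_i,\qquad 0\le a_{ij}=a_{ji}\le a(|\xi_i-\xi_j|).
\end{equation}
We shall use three elementary facts. By symmetry of $a_{ij}$, the interaction does not increase $\sum_i\phi(v_i)$ for any convex $\phi\in C^1$. It does not increase $\max_ip_i$ either (the maximum principle), so that $D_v(t)\le D_v(s)+2\theta(t-s)$ for $t\ge s$. Finally, if $p_j\le P$ on $[s,t]$ for all $j$, then $\dot p_i\le a(0)(P-p_i)+f_i$ there, and therefore
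\begin{equation}\label{eq:duhamel}
P-p_i(t)\ge e^{-a(0)(t-s)}\big(P-p_i(s)\big)-\int_s^te^{-a(0)(t-r)}f_i(r)\,dr .
\end{equation}

\section{A barrier lemma for alignment dynamics}\label{sec:barrier}

A fast agent which passes a slow one changes the velocity of the latter by $O(A/N)$. The difficulty is that two agents may meet many times, and that the gain can be handed on among neighbors. We first replace $a$ by a slowly varying majorant,
\[
\psi(y):=2\int_0^1s\,a(s|y|)\,ds,\qquad \Psi(y):=\int_{-\infty}^y\psi(z)\,dz .
\]

\begin{Lemma}\label{le:psi}
The function $\psi$ is even and continuous, $\psi(y)\ge a(|y|)$, $0\le\Psi\le4A$, and
\[
\psi(z)\,|\Psi(y+z)-\Psi(y)|\le16A\min\{\psi(y),\psi(z)\}\qquad\text{for all } y,z\in\R .
\]
\end{Lemma}

The proof is in the Appendix. The next lemma is the key estimate of the paper.

\begin{Lemma}[Barrier lemma]\label{le:barrier}
Let $(\xi_i,p_i)$ satisfy \eqref{eq:scalar} on $[0,T]$, with continuous $a_{ij}$ and piecewise constant $f_i$. Let $\ell\in\R$ and $m\ge0$, and assume that at all times
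\begin{itemize}
\item[(i)] at most $m$ indices satisfy $p_i>\ell$;
\item[(ii)] $f_i\le0$ whenever $p_i>\ell$.
\end{itemize}
Then every index with $p_i(0)\le\ell$ satisfies
\[
p_i(t)\le\ell+330\,A\,\frac mN\qquad\text{for all } t\in[0,T].
\]
\end{Lemma}

\begin{proof}
We may assume $m\ge1$. Put $\beta=32A/N$ and $\lambda=5\beta$, and fix $\eta>0$.

\emph{First step: the barrier.} We split the indices into a slow set $S$ and a fast set $F$. Initially $F=\{j:p_j(0)>\ell\}$. From time to time some indices will be transferred from $F$ to $S$. If $q$ is the number transferred so far, then $q+|F|\le m$. Define
\[
H(t,\xi)=\ell+\lambda m+\eta t+\Big(\lambda+\frac{10A}N\Big)q+\frac2N\sum_{j\in F}\Psi(\xi_j(t)-\xi),
\]
and write $H_i=H(t,\xi_i(t))$ and $g_i=p_i-H_i$. Since $\lambda=160A/N$ and $0\le\Psi\le4A$,
\begin{equation}\label{eq:H}
\ell+\lambda m\le H\le\ell+330Am/N+\eta t .
\end{equation}
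We shall maintain the two conditions
\begin{align}
\sum_{i\in I}g_i&<-\frac\lambda2|I|^2&&\text{for all } I\subset S\text{ with }1\le|I|\le m,\tag{S}\\
\sum_{j\in J}g_j&>\frac\lambda2|J|^2&&\text{for all non-empty } J\subset F.\tag{F}
\end{align}
Condition (S) gives $p_i<H_i$ for $i\in S$. So the lemma will follow from \eqref{eq:H} on letting $\eta\to0$. At the start (S) holds, because $g_i\le-\lambda m$ on $S$.

\emph{Second step: transfers.} Suppose that (S) holds and (F) fails. Choose a set $J$ violating (F) which is minimal under inclusion, and transfer it to $S$. Each transferred index raises $H$ by at least $\lambda+10A/N-8A/N$. Hence every $g_i$ drops by more than $\lambda|J|$. By minimality, before the transfer every $J'\subset J$ satisfies
\[
\sum_{j\in J'}g_j\le\frac\lambda2\Big(|J|^2-(|J|-|J'|)^2\Big).
\]
Let $I$ be a subset of the old slow set, let $n=|I|$ and $n'=|J'|$, and suppose $1\le n+n'\le m$. After the transfer,
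\[
\sum_{i\in I\cup J'}g_i<-\frac\lambda2n^2+\frac\lambda2\big(2|J|n'-n'^2\big)-\lambda|J|(n+n')=-\frac\lambda2\big(n^2+n'^2+2|J|n\big)\le-\frac\lambda2(n+n')^2 .
\]
Thus (S) is preserved. We repeat the operation until (F) holds. There are at most $m$ transfers altogether.

\emph{Third step: evolution between transfers.} Suppose that $S$ and $F$ are constant and that (S) and (F) hold on $[t_0,t_*)$. It remains to show that (S) holds at $t_*$, before any transfer at that time. At $t_*$ both conditions hold with non-strict inequalities. Assume that equality occurs in (S) for a set $I$. From now on all quantities are evaluated at $t_*$, and derivatives are taken from the left.

Fix $i\in I$. Applying (S) to $\{i\}$ and to $I\setminus\{i\}$, we find
\[
-\lambda|I|<g_i\le0 .
\]
By \eqref{eq:H} it follows that $p_i>\ell$. Hence $f_i\le0$ just before $t_*$. Put
\[
R=\{l\in S\setminus I:p_l>p_i\},\qquad \psi_l=\psi(\xi_l-\xi_i).
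\]
Since $a_{il}\le\psi_l$, we obtain
\begin{equation}\label{eq:gdot}
N(\dot g_i+\eta)\le\sum_{l\in I}a_{il}(p_l-p_i)+\sum_{l\in R}\psi_l(p_l-p_i)-\sum_{j\in F}(2\psi_j-a_{ij})(p_j-p_i).
\end{equation}
To estimate the last two sums we write $p_l-p_i=(g_l-g_i)+(H_l-H_i)$.

All members of $I\cup R$ lie above $\ell$, so $|I\cup R|\le m$ by (i). For $R'\subset R$ we apply (S) to $I\cup R'$ and subtract the equality for $I$. This gives $\sum_{l\in R'}g_l\le-\lambda|I||R'|-\frac\lambda2|R'|^2$. Together with the bounds on $g_i$ and with (F), we get
\begin{equation}\label{eq:sets}
\sum_{l\in R'}(g_l-g_i)\le-\frac\lambda2|R'|^2\quad(R'\subset R),\qquad \sum_{j\in J}(g_j-g_i)\ge\frac\lambda2|J|^2\quad(J\subset F).
\end{equation}
Next, Lemma \ref{le:psi} with $y=\xi_j-\xi_i$ and $z=\xi_i-\xi_l$ shows that for every index $l$
\begin{equation}\label{eq:osc}
\psi_l\,|H_l-H_i|\le\beta\sum_{j\in F}\min\{\psi_j,\psi_l\}.
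\end{equation}
For $s>0$ let $r(s)=\#\{l\in R:\psi_l>s\}$ and $\varphi(s)=\#\{j\in F:\psi_j>s\}$. We write $\psi_l=\int_0^\infty\mathbf 1_{\{\psi_l>s\}}\,ds$ and apply \eqref{eq:sets} to the level sets. With \eqref{eq:osc} this yields
\[
\sum_{l\in R}\psi_l(p_l-p_i)\le\int_0^\infty\Big(-\frac\lambda2r^2+\beta r\varphi\Big)ds .
\]
For $j\in F$ we have $g_j-g_i\ge0$ and $\psi_j\le2\psi_j-a_{ij}\le2\psi_j$. In the same way, therefore,
\[
-\sum_{j\in F}(2\psi_j-a_{ij})(p_j-p_i)\le-\sum_{j\in F}\psi_j(g_j-g_i)+2\sum_{j\in F}\psi_j|H_j-H_i|\le\int_0^\infty\Big(-\frac\lambda2+2\beta\Big)\varphi^2\,ds .
\]
The two integrands add up to $\beta(-\frac52r^2+r\varphi-\frac12\varphi^2)\le0$.

Finally we sum \eqref{eq:gdot} over $i\in I$. The first sums on the right cancel by the symmetry of $a_{il}$. Hence $\frac d{dt}\sum_{i\in I}g_i\le-\eta|I|<0$. This is impossible, because $\sum_{i\in I}g_i$ reaches the value $-\frac\lambda2|I|^2$ from below at $t_*$.
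\end{proof}

\begin{Corollary}
Every solution of \eqref{eq:CS} with $u=0$ satisfies $\|v_i(t)-v_i(0)\|\le330A$ for all $i$ and all $t\ge0$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{le:barrier} in each direction $e$, with $m=N$ and $\ell=p_i(0)$.
\end{proof}

\section{Dimension reduction of the controlled system}\label{sec:control}

By Galilean invariance we assume $\vb(0)=0$ in this section, except in the statement of Theorem \ref{th:main}. We first show that, whatever the schedule, no agent gains much speed.

\begin{Lemma}\label{le:apriori}
Let $a(0)\tau\le1/2$. Consider any schedule for which $\|c_n\|\le\Gamma$ for all $n$, and put $\ell_0=2\Gamma+3\tau(a(0)\sigma+\theta)$. Then on $[0,T_0]$:
\begin{itemize}
\item[(i)] in every direction $e$, $p_i>\ell_0$ implies $f_i\le0$;
\item[(ii)] $G_L:=\sum_i(\|v_i\|-L)_+^2$ is non-increasing for every $L\ge\ell_0$, and $\sqrt V\le\sigma+\ell_0$;
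\item[(iii)] $\|v_i(t)\|\le\|v_i(0)\|+\ell_0+14\kappa$ for every $i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $E=(\frac1N\sum_j\|v_j\|^2)^{1/2}$. Then $\sqrt V\le E\le\ell_0+(G_{\ell_0}/N)^{1/2}$ and $\dot E\le\theta$. We prove (i) and (ii) slot by slot, starting from $G_{\ell_0}(0)\le N\sigma^2$.

Assume $G_{\ell_0}(n\tau)\le N\sigma^2$. Then $E\le\ell_0+\sigma+\theta\tau$ in the $n$-th slot. If $f_i>0$ in this slot, then $p_i(n\tau)<\langle c_n,e\rangle\le\Gamma$. Moreover $\dot p_i\le a(0)E+\theta$ whenever $p_i\ge0$. Throughout the slot we therefore have
\[
p_i\le\Gamma+a(0)\tau(\ell_0+\sigma+\theta\tau)+\theta\tau\le\ell_0 ,
\]
which is (i). Choosing $e=v_i/\|v_i\|$ in (i), we see that the control does not increase $G_L$. By convexity, neither does the interaction. This proves (ii).

The bound $G_{\ell_0}\le N\sigma^2$ gives $\|v_i\|\le\ell_0+\sqrt N\sigma$. It also shows that at most $m=N\sigma^2/s^2$ agents have $\|v_j\|>\ell_0+s$, for any $s>0$. Lemma \ref{le:barrier} with $\ell=\|v_i(0)\|+\ell_0+s$, applied in every direction, yields
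\[
\|v_i(t)\|\le\|v_i(0)\|+\ell_0+s+330A\sigma^2/s^2 .
\]
For $s=9(A\sigma^2)^{1/3}$ the last two terms add up to less than $14(A\sigma^2)^{1/3}$. This proves (iii).
\end{proof}

Our low-dimensional system consists of one scalar for each agent. It follows the greedy rule of \cite{CFPT}, but it has no interaction. Its input is a list of numbers $\rho_i\ge0$, which will be read from $Mv(0)$ in Section \ref{sec:matrix}.

\begin{Definition}\label{def:greedy}
Let $0<\eps\le1/2$ and $h=(1-\eps)\theta\tau$. Set
\[
z_i(0)=h\Big\lfloor\frac{\rho_i+14\kappa}h\Big\rfloor,\qquad B=\frac1N\sum_i\rho_i+14\kappa .
\]
As long as $z(n)\ne0$, let $\iota_n$ be the smallest index which maximizes $z_i(n)$, and obtain $z(n+1)$ by subtracting $h$ from the entry $\iota_n$. We call $(\iota_n)$ the \emph{greedy schedule}. Its switch-off time satisfies $T_0\le NB/((1-\eps)\theta)$.
\end{Definition}

\begin{Proposition}\label{pr:greedy}
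Assume that $\rho_i\ge\|v_i(0)\|$ for all $i$, that $2Na(0)\tau\le\eps$, and that $\|c_n\|\le\Gamma$ along the greedy schedule. Let
\[
\Delta\ge\frac{12}\eps\big(\Gamma+\tau(a(0)\sigma+\theta)\big).
\]
Then $\|v_i(n\tau)\|\le z_i(n)+h+\Delta$ for all $i$ and all $n\le n^*$. Moreover, $\|v_i(T_0)\|\le\Delta$ for all $i$, and $\sqrt V\le\sigma+\Delta$ on $[0,T_0]$.
\end{Proposition}

\begin{proof}
We have $\Delta\ge\ell_0+h$. So Lemma \ref{le:apriori} gives the bound on $V$, as well as
\begin{equation}\label{eq:inactive}
\|v_i(t)\|\le z_i(0)+\Delta\qquad\text{for all } t\le T_0 .
\end{equation}
The greedy schedule consists of rounds numbered $q=\max_iz_i(0)/h,\dots,2,1$. In round $q$ the agents with $z_i(0)\ge qh$ are served once each. We claim that if all speeds are at most $L:=\Delta+qh$ at the start of round $q$, then they are at most $L$ during the round and at most $L-h$ at its end $t_1$. The hypothesis holds for the first round by \eqref{eq:inactive}. The claim and \eqref{eq:inactive} then imply the remaining assertions by induction.

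The speeds stay at most $L$ by Lemma \ref{le:apriori}(ii). Agents which are not served in round $q$ have speed at most $L-h$ by \eqref{eq:inactive}. Let $i$ be served in the slot starting at time $s$, and fix a direction $e$. We use \eqref{eq:duhamel} with $P=L$ and $t=t_1$. The exponentials there lie in $[1-\eps/2,1]$, because $t_1-s\le N\tau$.

If $L-p_i(s)\ge\eps L/4$, then $L-p_i(t_1)\ge\frac3{16}\eps L-\theta\tau\ge h$, since $\eps L\ge12\theta\tau$. Otherwise, in the slot of $i$,
\[
-f_i\ge\theta\,\frac{(1-\eps/4)L-\Gamma}{L+\Gamma}\ge\theta\Big(1-\frac\eps4-\frac{2\Gamma}L\Big)\ge\theta\Big(1-\frac\eps2\Big),
\]
and so $L-p_i(t_1)\ge(1-\eps/2)^2\theta\tau\ge h$. As $e$ is arbitrary, $\|v_i(t_1)\|\le L-h$.
\end{proof}

The running mean may drift by an amount of order $B$ during the greedy schedule. In that case we finish with \emph{sweeps}, each of which serves the agents $1,\dots,N$ in this order. The next lemma is proved in the Appendix.

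\begin{Lemma}\label{le:sweep}
Use the running mean, and let $4Na(0)\tau\le1$ and $D\ge64N\theta\tau$. If $D_v\le D$ at the start of a sweep, then $D_v\le2D$ during the sweep and $D_v\le D-\theta\tau/32$ at its end.
\end{Lemma}

We can now state the control theorem in deterministic form.

\begin{Theorem}\label{th:main}
Let $\rho_i\ge\|v_i^\perp(0)\|$ for all $i$, and let $z$, $h$ and $B$ be as in Definition \ref{def:greedy}.

\emph{(I) Frozen mean.} Put
\[
\hat T=\frac{NB}{(1-\eps)\theta},\qquad \overline X=\big(\sqrt{X(0)}+2\sigma\hat T\big)^2,\qquad\Delta=\min\{\sigma,\gamma(\overline X)\},
\]
and assume
\[
\tau\le\eps\min\Big\{\frac1{2Na(0)},\ \frac\Delta{12(a(0)\sigma+\theta)}\Big\}.
\]
Then, along the greedy schedule,
\begin{itemize}
\item[(a)] $\|v_i(n\tau)-\vb(0)\|\le z_i(n)+h+\Delta$ for all $i$ and all $n\le n^*$;
\item[(b)] the low-dimensional system reaches $z=0$ at a time $T_0\le\hat T$;
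\item[(c)] at this time the system \eqref{eq:CS} is in the consensus region.
\end{itemize}

\emph{(II) Running mean.} Put $\hat T=3202NB/\theta$ and $\overline X=\big(\sqrt{X(0)}+(\sigma+200B)\hat T\big)^2$, and assume
\[
4Na(0)\tau\le1,\qquad \tau\big(a(0)\sigma+64N\theta\big)\le\min\{B/12,\gamma(\overline X)\}.
\]
Run the greedy schedule with $\eps=1/2$, followed by $\lfloor3200B/(\theta\tau)\rfloor$ sweeps. This schedule ends at a time $T_0\le\hat T$, and at this time the system \eqref{eq:CS} is in the consensus region.
\end{Theorem}

\begin{proof}
(I) Part (b) was noted in Definition \ref{def:greedy}. Proposition \ref{pr:greedy} applies with $\Gamma=0$. It gives (a), together with $\sqrt{V(T_0)}\le\Delta$ and $\sqrt V\le2\sigma$ on $[0,T_0]$. By \eqref{eq:X} we have $X(T_0)\le\overline X$. Hence $\sqrt{V(T_0)}\le\gamma(\overline X)\le\gamma(X(T_0))$.

(II) The greedy part lasts at most $2NB/\theta$. By \eqref{eq:mean}, Proposition \ref{pr:greedy} applies to it with $\Gamma=2B$ and $\Delta=50B$. Thus $D_v\le100B$ at its end. By Lemma \ref{le:sweep} and induction, after $n$ sweeps
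\[
D_v\le\max\{100B-n\theta\tau/32,\ 64N\theta\tau\}.
\]
The sweeps last at most $3200NB/\theta$, and afterwards $\sqrt V\le D_v\le64N\theta\tau\le\gamma(\overline X)$. On the whole of $[0,T_0]$ we have $\sqrt V\le\sigma+200B$. So $X(T_0)\le\overline X$ by \eqref{eq:X}, and we conclude as in (I).
\end{proof}

\section{How to choose the random matrix}\label{sec:matrix}

Let $M\in\R^{k\times d}$ have independent $\mathcal N(0,1/k)$ entries. Put $w_i=Mv_i(0)$, so that $w_i^\perp=Mv_i^\perp(0)$ is computed from the projected datum. For a fixed unit vector $\zeta$, the variable $k\|M\zeta\|^2$ is $\chi^2_k$-distributed. We use the Chernoff bounds behind the Johnson--Lindenstrauss Lemma \cite{JL,DG}:
\begin{equation}\label{eq:chernoff}
\mathbb P(\|M\zeta\|\le t)\le(t^2e^{1-t^2})^{k/2}\quad(t<1),\qquad \mathbb P(\|M\zeta\|\ge t)\le(t^2e^{1-t^2})^{k/2}\quad(t>1).
\end{equation}

\begin{Corollary}\label{co:log}
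Let $0<\eps\le1/2$, $0<\delta<1$, $k\ge2\eps^{-2}\log(2N/\delta)$, and $\rho_i=\|w_i^\perp\|/(1-\eps)$. With probability at least $1-\delta$, Theorem \ref{th:main} applies and
\[
NB\le\frac{1+\eps}{1-\eps}\sum_i\|v_i^\perp(0)\|+14N\kappa .
\]
In particular, Theorem \ref{th:A} holds.
\end{Corollary}

\begin{proof}
Since $\log t\le t-1$, we have $t^2e^{1-t^2}\le e^{-(t-1)^2}$. By \eqref{eq:chernoff} and a union bound,
\begin{equation}\label{eq:JL}
(1-\eps)\|v_i^\perp(0)\|\le\|w_i^\perp\|\le(1+\eps)\|v_i^\perp(0)\|\qquad\text{for all } i
\end{equation}
holds with probability at least $1-2Ne^{-k\eps^2/2}\ge1-\delta$. Both assertions follow from \eqref{eq:JL}.
\end{proof}

\begin{Remark}
Any matrix satisfying \eqref{eq:JL} will do. For $\eps=1/2$ this is part of hypothesis (JL3) in \cite[Theorem 4.5]{BFJS}. The hypotheses (JL1) and (JL2) there, which involve the future trajectory and an exponentially small distortion, are not needed.
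\end{Remark}

For smaller $k$ some fast agents look slow, and we compensate by inflating the estimates.

\begin{Corollary}\label{co:allk}
Let $k\ge1$, $s=\sqrt e\,(8N)^{1/(k+2)}$, and $\rho_i=s(\sigma+\|w_i^\perp\|)$. With probability at least $3/4$, Theorem \ref{th:main} applies and $B\le30N^{1/(k+2)}\sigma+14\kappa$. In particular, for either feedback law, $T_0\le CT^*$ with an absolute constant $C$.
\end{Corollary}

\begin{proof}
If $\rho_i<\|v_i^\perp(0)\|$, then $\|v_i^\perp(0)\|>s\sigma$ and $\|w_i^\perp\|<\|v_i^\perp(0)\|/s$. At most $N/s^2$ agents satisfy the first inequality. For each of them the second has probability at most $(\sqrt e/s)^k$, by \eqref{eq:chernoff}. The total probability is at most $Ne^{k/2}s^{-k-2}\le1/8$. Furthermore, $\mathbb E\frac1N\sum_i\|w_i^\perp\|\le\sigma$. By Markov's inequality, $\frac1N\sum_i\rho_i\le9s\sigma\le30N^{1/(k+2)}\sigma$ with probability at least $7/8$.
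\end{proof}

In both corollaries $B$ lies, on the favorable event, between $14\kappa$ and a deterministic bound. Hence the restrictions on $\tau$ in Theorem \ref{th:main} hold below a deterministic threshold. This threshold depends only on $N,a,\theta,\sigma,A,\eps,k$ and an upper bound for $X(0)$.

\section{How small the dimension and the time can be}\label{sec:lower}

We now show that Corollary \ref{co:allk} cannot be improved. We say that a strategy \emph{fails until time $T$} on a datum if, with probability at least $1/2$, the system stays outside the consensus region on the whole of $[0,T]$. Everything in this section holds for both feedback laws.

\begin{Theorem}\label{th:lower}
There is an absolute constant $c>0$ with the following property. Let $N\ge1000$, $k\ge1$, $d\ge2k+2$, and $\theta,\sigma,A>0$. Then there are a kernel with $\int_0^\infty a\le A$ and numbers $X_*,\tau_*>0$ such that, for $\tau\le\tau_*$, every $k$-dimensional strategy fails until time $cT^*$ on some datum with $X(0)\le X_*$ and $V(0)\le\sigma^2$.
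\end{Theorem}

The theorem follows from Proposition \ref{pr:hidden} if $\kappa\le10N^{1/(k+2)}\sigma$, and from Proposition \ref{pr:collision} otherwise. In both proofs we draw the datum at random, independently of $M$. We show that with probability at least $1/2$ the datum is admissible and the consensus region is not reached. By Fubini's theorem, the strategy then fails on some admissible datum.

\subsection{A fast agent hidden by the projection}

\begin{Proposition}\label{pr:hidden}
Let $N\ge1000$ and $d\ge2k$. For every kernel and all $\theta,\sigma>0$ there is $X_*$ such that, for every $\tau$, every $k$-dimensional strategy fails until time $N^{1+1/(k+2)}\sigma/(1000\,\theta)$ on some datum with $X(0)\le X_*$ and $V(0)\le\sigma^2$.
\end{Proposition}

\begin{proof}
Put $s=(N/100)^{1/(k+2)}\ge1$, $\sigma_0=\sigma/6$ and $T=Ns\sigma_0/(32\theta)$. Since $s\ge N^{1/(k+2)}/5$, the time $T$ exceeds the one in the statement. Take
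\[
x_i(0)=iLe_1,\qquad v_i(0)=\sigma_0s^{\omega_i}\zeta_i ,
\]
where $L$ is large, $\zeta_i\sim\mathcal N(0,I_d/d)$, $\omega_i\in\{0,1\}$ with $\mathbb P(\omega_i=1)=s^{-2}$, and all these variables are independent. Then $\mathbb E\|v_i(0)\|^2\le2\sigma_0^2$. By Markov's inequality, outside an event of probability $1/18+32/N$,
\begin{equation}\label{eq:good}
V(0)\le\sigma^2,\qquad\|\vb(0)\|\le\sigma_0/4 .
\end{equation}

Condition on $M$, and let $\Pi$ be the orthogonal projection onto a $k$-dimensional subspace containing its rows. The schedule is a function of the vectors $\Pi v_i(0)$, on which we condition as well. The agents remain independent. The density of $\Pi v_i(0)$ given $\omega_i=1$ is everywhere at least $s^{-k}$ times its density given $\omega_i=0$. By Bayes' formula, $\omega_i=1$ has conditional probability at least $s^{-k-2}=100/N$. Independently, $d\|(I_d-\Pi)\zeta_i\|^2$ is $\chi^2_{d-k}$-distributed. The Paley--Zygmund inequality and $d\ge2k$ show that $\|(I_d-\Pi)\zeta_i\|\ge1/2$ with probability at least $1/12$.

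At least $N/2$ agents are served for a total time at most $2T/N$ during $[0,T]$. Except with probability $e^{-100/24}$, one of them, say $j$, has $\|v_j(0)\|\ge s\sigma_0/2$. This event and \eqref{eq:good} occur together with probability greater than $1/2$. Assume that they do.

On $[0,T]$ we have $D_v\le D_*:=\sqrt{2N}\sigma+2\theta T$, so all mutual distances are at least $L-TD_*$. Choose $L$ so large that
\[
TD_*\,a(L-TD_*)\le\frac{s\sigma_0}{32},\qquad\int_{L-TD_*}^\infty a<\frac{s\sigma_0}8 .
\]
Then the interaction changes $v_j$ by at most $s\sigma_0/32$. The control changes $v_j$ by at most $s\sigma_0/16$, and it changes $\vb$ by at most $s\sigma_0/32$. Hence $D_v\ge\|v_j^\perp\|\ge s\sigma_0/8$ on $[0,T]$, and \eqref{eq:outside} applies.
\end{proof}

In particular, a time bound $KN\sigma/\theta$ valid for all data requires $k+2\ge\log N/\log(1000K)$.

\subsection{A fast agent created by the dynamics}
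In the second construction a fast group accelerates one agent among many. Which agent it hits depends on a distance that the projection cannot measure precisely enough.

\begin{Proposition}\label{pr:collision}
Let $\kappa\ge10\sigma$, $d\ge k+3$ and $\theta>0$. There are a kernel with $\int_0^\infty a\le A$ and $X_*,\tau_*>0$ such that, for $\tau\le\tau_*$, every $k$-dimensional strategy fails until time $N\kappa/(1200\,\theta)$ on some datum with $X(0)\le X_*$ and $V(0)\le\sigma^2$.
\end{Proposition}

\begin{proof}
The change of variables $(x,t,a,\theta,\tau)\mapsto(\varrho x,\varrho t,a(\cdot/\varrho)/\varrho,\theta/\varrho,\varrho\tau)$ preserves the system, the velocities, $\int_0^\infty a$ and the consensus region. It therefore suffices to treat one value of $\theta$. Put
\[
\lambda=\frac\kappa4,\qquad\eta=\frac\sigma4,\qquad m=\Big\lfloor\frac{N\sigma^2}{\kappa^2}\Big\rfloor,\qquad A_0=\frac{N\lambda}{4(m+1)},\qquad a_0(r)=2A_0(1-r)_+ .
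\]
Then $\eta\le\lambda/10$, $1\le m\le N/100$ and $A_0\le A/16$. We use a \emph{projectile} of $m$ coinciding agents, one \emph{scatterer}, $n=\lceil N/3\rceil$ \emph{targets}, and an \emph{absorber} formed by the remaining $m'\ge N/2$ agents, which also coincide. The letters $\xi_i,p_i,f_i$ refer to the direction $e_1$. In the first three steps the kernel is $a_0$ and there is no control.

\emph{First step: two-body encounters.} For two isolated groups of $m_1$ and $m_2$ coinciding agents, the relative position $y$ satisfies $\ddot y=-\frac{m_1+m_2}Na_0(\|y\|)\dot y$. So $y$ moves on a straight line. If this line has distance $b$ from the origin, a complete passage reduces the relative speed by
\[
\frac{m_1+m_2}N\,I(b),\qquad I(b):=\int_\R a_0\big(\sqrt{b^2+r^2}\big)\,dr .
\]
If the incoming relative speed is smaller than this amount, it tends to zero. The function $I$ is continuous and decreases strictly on $[0,1]$ from $2A_0$ to $0$.

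\emph{Second step: the hit.} Let the projectile have velocity $\lambda e_1$ and a target velocity $\eta e_2$, and let their free trajectories meet at the origin at time $0$. Their relative velocity $w=\lambda e_1-\eta e_2$ loses $\lambda/2$ in length. By conservation of momentum, the target and the projectile leave with velocities
\[
\eta e_2+\frac{m\alpha}{m+1}w\qquad\text{and}\qquad\lambda e_1-\frac\alpha{m+1}w,\qquad\text{where }\alpha=\frac\lambda{2\|w\|}\in[0.49,\,0.5].
\]
These are distinct points of the open segment from $\eta e_2$ to $\lambda e_1$, so they are not parallel. The first has $e_1$-component greater than $\lambda/5$.

Place the absorber at rest on the outgoing half-line of the projectile. Choose it so far out that it, and the projectile from the moment they interact, stay at distance more than $2$ from the path of the target and from the line $\R e_2$. Since $\frac{m+m'}N2A_0\ge A_0>\lambda$, the projectile is captured. Its velocity and that of the absorber converge to a vector of length at most $\lambda m/(m+m')\le\lambda/50$. Hence at some large time $t'$, denoting the target by $J$,
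\begin{equation}\label{eq:escape}
p_J>\lambda/5,\qquad p_i<\lambda/40\quad\text{and}\quad\xi_J-\xi_i>1\quad\text{for all } i\ne J .
\end{equation}
By continuous dependence on $[-t',t']$, this remains true if the incoming speed of the projectile is close enough to $\lambda$.

\emph{Third step: the random datum.} Choose distinct numbers $b_1,\dots,b_n<1$ close to $1$. Let $J$ be uniform on $\{1,\dots,n\}$, and let $\zeta$ be an independent uniform unit vector in $\{e_1,e_2\}^\perp$. The projectile starts at $-Le_1$ with velocity $\lambda e_1$. The scatterer is at rest at $-(L-2)e_1+b_J\zeta$, and the absorber is placed as in the second step.

After passing the scatterer, the projectile continues along the $e_1$-axis with speed $\lambda_J$, where $\lambda_j=\lambda-I(b_j)/N$. The scatterer follows with speed less than $\lambda/100$. The free trajectory of the projectile reaches the origin at time $t_J$, where $t_j=L/\lambda_j+O(1)$ as $L\to\infty$. Start the $j$-th target on the trajectory $\eta(t-t_j)e_2$. Then $V(0)\le m\lambda^2/N+\eta^2\le\sigma^2$, and $X(0)$ is bounded independently of $J$ and $\zeta$.

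The speeds $\lambda_j$ are distinct, so $|t_j-t_l|\to\infty$ for $j\ne l$ as $L\to\infty$. Fix $L$ large. Then the scatterer and the targets other than $J$ are far away during $[t_J-t',t_J+t']$, and the second step takes place undisturbed. Thus \eqref{eq:escape} holds for all agents at time $t_J+t'$. Before that time $D_x>2$, and also $D_v>\lambda/6$, because $D_v$ is non-increasing.

\emph{Fourth step: the schedule neglects the target which is hit.} The only random part of the datum is $b_J\zeta$. Given $M$, the vector $M\zeta$ is a linear function of the projection of $\zeta$ onto a $k$-dimensional subspace of $\{e_1,e_2\}^\perp$. As $k<d-2$, this projection has a density, which is the same for all such subspaces. Dilations are continuous in $L^1$. So if the $b_j$ were chosen close enough to $1$, the law of each $b_jM\zeta$ is within total variation distance $1/4$ of the law of $M\zeta$, for every $M$.

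Fix any $T>0$. If the rule is given $M\zeta$ in place of $b_JM\zeta$, its schedule is independent of $J$. At most $n/4$ targets are served for longer than $4T/n$ during $[0,T]$. Consequently, with probability at least $3/4-1/4=1/2$, the actual schedule serves $J$ for a total time at most $4T/n\le12T/N$. We work on this event.

\emph{Fifth step: the controlled system.} Take $a(r)=a_0(r)+\eps e^{-r}$. By Gronwall's lemma on a bounded interval, there are $\theta,\eps_0>0$ with the following property. For $\eps\le\eps_0$ and all controls with $\sum_i\|u_i\|\le\theta$, condition \eqref{eq:escape} holds at time $t_J+t'$, and before that time $D_x\ge1$ and $D_v\ge\lambda/10$. Fix this $\theta$, and put $T=N\lambda/(300\theta)$ and $D_*=2\lambda+2\theta T$. Then $D_v\le D_*$ on $[0,T]$. Choose $\eps$ and then $\tau_*$ with
\[
\eps\le\min\{\eps_0,A/2,\lambda/20\},\qquad\eps TD_*\le\lambda/100,\qquad\tau_*(a(0)D_*+\theta)\le\lambda/100 .
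\]
By \eqref{eq:mean}, in every slot starting before $T$ the reference point of the feedback has $e_1$-component at most $m\lambda/N+\theta T/N<\lambda/50$. Therefore $f_i>0$ occurs only in slots during which $p_i\le0.03\lambda$.

Now consider times in $[t_J+t',T]$. As long as $\xi_J-\xi_i\ge1$ for all $i\ne J$, the interaction between $J$ and the others contributes at most $\eps D_*$ to any acceleration. The maximum principle for the other agents, and the bound on the time for which $J$ is served, give
\[
\max_{i\ne J}p_i\le0.03\lambda+\eps TD_*\le0.04\lambda,\qquad p_J\ge0.2\lambda-12\theta T/N-\eps TD_*\ge0.15\lambda .
\]
So the gaps $\xi_J-\xi_i$ keep growing, and these estimates persist up to time $T$. On $[0,T]$ we thus have $D_x\ge1$ and $D_v\ge\lambda/10>\int_1^\infty a$. By \eqref{eq:outside} the system stays outside the consensus region until $T=N\kappa/(1200\theta)$.
\end{proof}

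\begin{Remark}
If $\kappa>4800\sigma$, Proposition \ref{pr:collision} shows that no dimension $k\le d-3$ yields the time $4N\sigma/\theta$ for all kernels and data. This is consistent with \cite{BFJS}, where $k$ depends on the kernel and on the size of the datum.
\end{Remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{le:psi}]
The function $\psi$ is even, continuous and non-increasing in $|y|$. Monotonicity of $a$ gives $\psi(y)\ge a(|y|)$, and Fubini's theorem gives $\int_0^\infty\psi\le2A$. Hence $0\le\Psi\le4A$ and $|z|\psi(z)\le2A$. Since $y^2\psi(y)=2\int_0^{|y|}r\,a(r)\,dr$ increases with $|y|$, we also have $\psi(y/2)\le4\psi(y)$.

The left-hand side of the claimed inequality is always at most $4A\psi(z)$. If $|y|\le2|z|$, then $\psi(z)\le4\psi(y)$, and we are done. If $|y|>2|z|$, then
\[
\psi(z)\,|\Psi(y+z)-\Psi(y)|\le|z|\psi(z)\,\psi(y/2)\le8A\psi(y).\qedhere
\]
\end{proof}

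\begin{proof}[Proof of Lemma \ref{le:sweep}]
Let the sweep occupy $[t_0,t_1]$. By the maximum principle, the width of the set of velocities in any direction grows by at most $2N\theta\tau\le D/32$. This proves $D_v\le2D$. It also settles all directions in which the initial width is at most $D/2$.

Fix any other direction, and let $P=\max_ip_i(t_0)$, $Q=\min_ip_i(t_0)$ and $\overline p=\frac1N\sum_ip_i$. Both $P-\overline p(t_0)$ and $\overline p(t_0)-Q$ are at least $(P-Q)/N\ge32\theta\tau$. By \eqref{eq:mean}, $\overline p$ moves by at most $\theta\tau$ during the sweep. All exponentials in \eqref{eq:duhamel} below lie in $[3/4,1]$.

We first show, slot by slot, that $p_j\le P$ for all $j$. Let $i$ be served in the slot starting at $s$. If $f_i\le0$, the maximum principle applies. If $f_i>0$, then $p_i(s)<\overline p(s)\le P-31\theta\tau$, and all $p_j$ are at most $P+\theta\tau$ in the slot. Then \eqref{eq:duhamel} gives $P+\theta\tau-p_i\ge24\theta\tau-\theta\tau$ in the slot. So $p_i<P$, and the other agents, being uncontrolled, cannot exceed $P$. In the same way $p_j\ge Q$ throughout.

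Replacing $e$ by $-e$ if necessary, we may assume $P-\overline p(t_0)\ge D/4$. Consider again the agent $i$ served at time $s$. If $P-p_i(s)\ge D/16$, then \eqref{eq:duhamel} gives $P-p_i(t_1)\ge\frac3{64}D-\theta\tau\ge\theta\tau$. Otherwise
\[
p_i(s)-\overline p(s)\ge D/4-D/16-\theta\tau\ge D/8 ,
\]
while $\|v_i^\perp(s)\|\le2D$. Hence $-f_i\ge\theta/16$ in the slot, and \eqref{eq:duhamel} gives $P-p_i(t_1)\ge\theta\tau/32$. The final width in this direction is therefore at most $P-Q-\theta\tau/32\le D-\theta\tau/32$.
\end{proof}

\end{document}
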